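\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Int}{Int}
\def\oInt{\overline{\Int}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\bE{\mathbb{E}}
\def\bG{\mathbb{G}}
\def\bhG{\widehat{\mathbb{G}}}
\def\lhG{L^\infty(\bhG)}
\def\IG{\Irr(\bG)}
\def\cO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\meG{\mathscr{G}}
\def\meR{\mathscr{R}}
\def\meS{\mathscr{S}}
\def\meT{\mathscr{T}}
\def\meV{\mathscr{V}}
\def\meX{\mathscr{X}}
\def\al{\alpha}
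\def\be{\beta}
\def\ga{\gamma}
\def\si{\sigma}
\def\om{\omega}
\def\oti{\otimes}
\def\opi{{\overline{\pi}}}
\def\btr{{\boldsymbol{1}}}
\def\ual{\underline{\alpha}}
\def\ube{\underline{\beta}}

\begin{document}

\title[Uniqueness of actions of amenable discrete Kac algebras]
{A short proof of the uniqueness of approximately inner and
centrally free actions of an amenable discrete Kac algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Masuda and Tomatsu
that an amenable discrete Kac algebra has a unique
approximately inner and centrally free action on an injective factor,
up to cocycle conjugacy.
All types are treated at once.
A sum with random signs takes the place of the Rohlin theorem,
and the Baire category theorem that of the intertwining argument.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a short proof of the main theorem of \cite{MT3},
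namely, that every approximately inner and centrally free action
of an amenable discrete Kac algebra $\bhG$ on an injective factor
comes from a free action on the injective factor of type II$_1$.
By duality, this classifies the corresponding minimal actions
of the compact Kac algebra $\bG$.

For discrete groups, results of this kind go back to
Connes \cite{Co75} and Ocneanu \cite{Oc}.
For Kac algebras, Masuda and Tomatsu first settled the type II$_1$ case
\cite{MT1}, using a Rohlin theorem, 2-cohomology vanishing
and the Evans--Kishimoto intertwining argument \cite{EK}.
In \cite{MT3} they reduced the types III$_\lambda$, III$_0$ and III$_1$
to that case by three separate arguments.
Proofs which do not distinguish the infinite types were later given
in \cite[Section 6]{MT4} and, for tensor categories, by Tomatsu \cite{To}.
These two works are the closest to ours.
Both construct a Rohlin tower in the asymptotic centralizer $M_\om$
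and then run an intertwining argument with non-tracial estimates.
They also cover actions which are not approximately inner,
and we do not treat those.

The proof given here uses no Rohlin tower,
no correction of approximate cocycles to exact ones,
and no inductive construction of the conjugacy.
It has three steps.
\begin{enumerate}
\item
If $\al$ and $\be$ are approximately inner,
one compression of the regular representation is an approximate
$\al$-cocycle which carries $\al$ close to $\be$.
\item
If $\al$ is centrally free,
an $\al$-cocycle in $M^\om$ which leaves $\al$ unchanged on $M_*$
is the coboundary of a unitary in $M_\om$.
The required invariant elements are obtained by summing over a F\o lner set,
normalizing in $\ell^2$, and inserting random signs.
\item
By (2), the orbits of $\al$ and $\be$ under a certain Polish group
are $G_\delta$ sets.
By (1), they have the same closure.
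Hence they meet.
\end{enumerate}
Type III factors need no special treatment,
because $\bhG$ acts on $M_*$ by the same algebraic rules as on $M$.

Several ideas are borrowed.
Cutting the regular representation by a F\o lner set is the device
behind the 2-cohomology vanishing in \cite[Lemma 4.3]{MT1}
and \cite[Appendix]{Ma},
and the sum $\bigoplus_\pi\al_\pi\be_\opi$ used in (1)
is modelled on the construction of Longo and Rehren \cite{LR}.
Step (2) starts with Connes' $2\times2$ matrix trick.
For groups acting on II$_1$ factors,
Popa, Shlyakhtenko and Vaes \cite[Section 4]{PSV}
derive 1-cohomology vanishing in this way
from the size of the fixed point algebra,
which they control by free independence.
The combination of a random sum, a fourth moment bound and maximality
is taken from Haagerup's proof of hyperfiniteness \cite{Ha85}.
Moment estimates of Gaussian type also appear in recent work
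on equivariant Jiang--Su stability; see \cite{Ga} and its references.
The link in (3) between open orbit maps and $G_\delta$ orbits
is classical \cite{Ef}.

We quote the F\o lner condition,
basic properties of left inverses and ultraproducts,
standard facts on McDuff factors,
and a theorem of Sierpi\'nski on open maps.
We use no result of \cite{MT3} and no classification of actions,
not even in type II$_1$.

The sections are arranged in the following way.

In \S\ref{sec:main}, we give the definitions and state the theorem.

In \S\ref{sec:pre}, we collect elementary facts
on F\o lner sets, preduals and ultraproducts.

In \S\ref{sec:approx}, \S\ref{sec:coho} and \S\ref{sec:class},
we carry out the steps (1), (2) and (3), respectively.

In \S\ref{sec:appendix}, we check that the model action satisfies
the hypotheses, and that these hypotheses force the McDuff property.

\section{Notations and Main theorem}\label{sec:main}

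Kac algebras, and von Neumann algebras other than
those built from ultraproducts, have separable preduals.
We write $\meR_0$ for the injective factor of type II$_1$,
and call a factor $M$ \emph{McDuff} if $M\cong M\oti\meR_0$.
The set of unital faithful normal $*$-homomorphisms from $M$ to $N$
is $\Mor(M,N)$.
For $\psi\in M_*$ we put $(x\psi y)(z)=\psi(yzx)$,
and $\|x\|_\psi=\psi(x^*x)^{1/2}$ if $\psi$ is positive.
The letter $\phi$ stands for a fixed faithful normal state on $M$.

\subsection{Kac algebras and actions}

Let $\bG$ be a compact Kac algebra
and $\cO$ its Hopf $*$-algebra of matrix coefficients,
with coproduct $a\mapsto a_{(1)}\oti a_{(2)}$,
counit $\epsilon$, antipode $S$ and Haar state $h$.
A representation $\pi$ is always unitary and of finite dimension $d(\pi)$.
In an orthonormal basis $\{\xi_i\}$ of its space $H_\pi$,
it is a unitary matrix $(u^\pi_{ij})$ over $\cO$.
The coproduct of $u^\pi_{ij}$ is $\sum_k u^\pi_{ik}\oti u^\pi_{kj}$,
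and $S(u^\pi_{ij})=u^{\pi*}_{ji}$.
We put $\chi_\pi=\sum_i u^\pi_{ii}$.
The Kac property gives the following:
$S^2=\id$;
the matrix $\opi=(u^{\pi*}_{ij})$ is unitary;
and the elements $d(\pi)^{1/2}u^\pi_{ij}$, $\pi\in\IG$,
form an orthonormal basis of $\cO$ for $\|a\|_2=h(a^*a)^{1/2}$.

The dual is $\lhG=\prod_{\pi\in\IG}B(H_\pi)$.
By taking direct sums, $x\in\lhG$ has a component $x_\pi$
for every representation $\pi$,
and $\Delta(x)_{\pi,\si}=x_{\pi\oti\si}$.
We assume throughout that $\bhG$ is amenable.

An \emph{action} of $\bhG$ on $M$ is a map $\al\in\Mor(M,M\oti\lhG)$
with $(\al\oti\id)\circ\al=(\id\oti\Delta)\circ\al$.
Define maps $\al_a\colon M\to M$, linear in $a\in\cO$, by
$\al_\pi(x)=\sum_{i,j}\al_{u^\pi_{ij}}(x)\oti e_{ij}$.
Then $\al_1=\id$, $\al_a(1)=\epsilon(a)$ and
\begin{equation}\label{eq:rules}
\al_a\al_b=\al_{ab},\quad
\al_a(xy)=\al_{a_{(1)}}(x)\al_{a_{(2)}}(y),\quad
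\al_a(x)^*=\al_{S(a)^*}(x^*).
\end{equation}
We apply $\al_\pi$ entrywise to matrices over $M$,
and often suppress identity tensor factors.
Thus $\al_\pi\al_\si=\al_{\pi\oti\si}$.

An \emph{$\al$-cocycle} is a unitary $v\in M\oti\lhG$
with $v_\pi\al_\pi(v_\si)=v_{\pi\oti\si}$ for all $\pi,\si$.
The action $\al$ is \emph{cocycle conjugate} to an action $\be$ on $N$
if
\begin{equation}\label{eq:cc}
\Ad v\circ\al=(\theta^{-1}\oti\id)\circ\be\circ\theta
\end{equation}
for some $\al$-cocycle $v$ and some isomorphism $\theta\colon M\to N$.

Let $\zeta_\pi=d(\pi)^{-1/2}\sum_i\overline{\xi}_i\oti\xi_i$,
an invariant vector of $\opi\oti\pi$, and put
\[
\Phi^\al_\pi(x)=\zeta_\pi^*\,\al_\opi(x)\,\zeta_\pi
\quad\mbox{for }x\in M\oti B(H_\pi).
\]
This is a \emph{left inverse} of $\al_\pi$,
by which we mean a faithful normal unital completely positive map
with $\Phi^\al_\pi(\al_\pi(y)x\al_\pi(z))=y\Phi^\al_\pi(x)z$
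\cite[Lemma 2.4]{MT1}.

\subsection{Approximate innerness and central freeness}

The algebras $M_\om\subset M^\om$, and the extension of $\al$ to $M^\om$,
are recalled in \S\ref{sec:ultra}.

\begin{defn}\label{defn:app}
An action $\al$ on a factor $M$ is called
\begin{enumerate}
\item
\emph{free} if, for $\pi\in\IG\setminus\{\btr\}$,
the only $a\in M\oti B(H_\pi)$
with $\al_\pi(x)a=a(x\oti1)$ for all $x\in M$ is $0$;
\item
\emph{centrally free} if, for $\pi\in\IG\setminus\{\btr\}$,
the only $a\in M\oti B(H_\pi)$
with $\al_\pi(x)a=(x\oti1)a$ for all $x\in M_\om$ is $0$;
\item
\emph{approximately inner} if, for $\pi\in\IG$,
there are unitaries $U_n\in M\oti B(H_\pi)$ with
$\|(\psi\oti\tr_\pi)\circ\Ad U_n^*-\psi\circ\Phi^\al_\pi\|\to0$
for all $\psi\in M_*$, where $\tr_\pi$ is the normalized trace.
\end{enumerate}
\end{defn}

A centrally free action is free, because $M_\om$ commutes with $M$.
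For a free action on a factor one has
\begin{equation}\label{eq:irr}
\al_\pi(M)'\cap(M\oti B(H_\pi))=\C\quad\mbox{for }\pi\in\IG
\end{equation}
by Frobenius reciprocity \cite[Lemma 2.8]{MT1}.
In that case $\Phi^\al_\pi$ is the only left inverse of $\al_\pi$,
so it is the standard one used in \cite{MT3}.

\subsection{Main theorem}

The following is \cite[Theorem 2.4]{MT3}.

\begin{thm}[Masuda--Tomatsu]\label{thm:main}
Let $\bG$ be a compact Kac algebra whose dual is amenable,
and let $M$ be an injective factor which is not of type I.
If $\al$ is an approximately inner and centrally free action
of $\bhG$ on $M$, and $\al^{(0)}$ is a free action of $\bhG$ on $\meR_0$,
then $\al$ and $\id_M\oti\al^{(0)}$ are cocycle conjugate.
\end{thm}

We prove it in the form below,
which also contains the refinement \cite[Theorem 2.7]{MT3}.

\begin{thm}\label{thm:mcduff}
Let $\al$ and $\be$ be approximately inner and centrally free actions
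of $\bhG$ on a McDuff factor $M$.
Then \eqref{eq:cc} holds for some $\al$-cocycle $v$
and some $\theta\in\oInt(M)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:mcduff}]
The factor $M$ is McDuff \cite{Co76,Kr,Ha87},
and $\id_M\oti\al^{(0)}$ is approximately inner and centrally free
by Lemma \ref{lem:model}.
Transport this action to $M$ by an isomorphism $M\oti\meR_0\cong M$
and call it $\be$.
\end{proof}

\begin{rem}
If $\bG$ is non-trivial, the existence of $\al$ already forces $M$
to be McDuff (Lemma \ref{lem:auto}).
So type I does not occur,
and neither injectivity nor the classification of injective factors is needed.
If $\bG$ is trivial, Theorem \ref{thm:main} just says
$M\cong M\oti\meR_0$.
This is the only reason for excluding type I, which is tacit in \cite{MT3}.
\end{rem}

\section{Preliminaries}\label{sec:pre}

\subsection{F\o lner sets}

Let $N_{\si\pi}^\mu$ be the multiplicity of $\mu\in\IG$ in $\si\oti\pi$.
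For a finite non-empty set $K\subset\IG$, put
\[
|K|=\sum_{\pi\in K}d(\pi)^2,\qquad
\partial_\si(K)=\frac1{|K|}\sum_{\pi\in K,\ \mu\notin K}
d(\pi)d(\mu)N_{\si\pi}^\mu .
\]
We use amenability only through the existence of a sequence $(K_n)$ with
\begin{equation}\label{eq:folner}
\lim_{n\to\infty}\partial_\si(K_n)=0\quad\mbox{for all }\si\in\IG.
\end{equation}
This follows from Ruan's F\o lner condition
\cite[Theorem 4.5]{Ru}, \cite[\S2.3]{MT1}.
Indeed, let $1_K$ be the central projection of $K$
and $\varphi=\bigoplus_\pi d(\pi)\Tr_\pi$.
That condition gives sets $K_n$ for which the
$L^1(\varphi\oti\varphi)$-norm of
$(1_\si\oti1)\Delta(1_{K_n})-1_\si\oti1_{K_n}$ is $o(|K_n|)$.
This norm is at least
$(\varphi\oti\varphi)(\Delta(1-1_{K_n})(1_\si\oti1_{K_n}))
=d(\si)|K_n|\partial_\si(K_n)$.

Let $\cO_\pi$ be the span of the $u^\pi_{ij}$,
and $P_K$ the orthogonal projection of $\cO$
onto $\cO_K=\bigoplus_{\pi\in K}\cO_\pi$.
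Note that $\dim\cO_K=|K|$.
With $L(a)$ the left multiplication by $a$ on $\cO$, put
\[
W_\si=\sum_{i,j}L(u^\si_{ij})\oti e_{ij},\qquad
f_K=|K|^{-1/2}\sum_{\pi\in K}d(\pi)\chi_\pi .
\]
Then $W_\si$ is unitary, $W_{\pi\oti\si}=W_\pi W_\si$,
$\|f_K\|_2=1$ and $S(f_K)^*=f_K$.

\begin{lem}\label{lem:folner}
With $\|\cdot\|_{\rm HS}$ the Hilbert--Schmidt norm, one has
\begin{enumerate}
\item $\|(1-P_K)W_\si P_K\|_{\rm HS}^2=|K|\,\partial_\si(K)$;
\item $\sum_{i,j}\|u^\si_{ij}f_K-\delta_{ij}f_K\|_2^2=2\partial_\si(K)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1)
Project the entries $u^\si_{ij}u^\pi_{kl}$ of $\si\oti\pi$ to $\cO_\mu$
and add their squared norms.
The sum does not depend on the orthonormal basis of $H_\si\oti H_\pi$,
so it equals $d(\mu)N_{\si\pi}^\mu$.
Multiply by $d(\pi)$ to normalize $u^\pi_{kl}$,
and sum over $\pi\in K$ and $\mu\notin K$.

(2)
The left hand side is $2d(\si)-2\,\mathrm{Re}\,h(f_K^*\chi_\si f_K)$.
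Since $h(\chi_\mu^*\chi_\si\chi_\pi)=N_{\si\pi}^\mu$
and $\sum_\mu d(\mu)N_{\si\pi}^\mu=d(\si)d(\pi)$,
we have $h(f_K^*\chi_\si f_K)=d(\si)-\partial_\si(K)$.
\end{proof}

\subsection{Actions on preduals}

In this subsection $M$ is any von Neumann algebra.
For a finite dimensional Hilbert space $H$,
we identify $M_*\oti B(H)$ with $(M\oti B(H))_*$ by
$(\psi\oti b)(x\oti c)=\psi(x)\Tr(bc)$.
The bimodule operations then become matrix multiplication.
For $\eta\in M_*\oti B(H)$,
let $\eta[1]\in B(H)$ be the matrix of the values of its entries at $1$.

For an action $\al$ and $\psi\in M_*$, put
\[
\al_a(\psi)=\psi\circ\al_{S(a)},\qquad
\al_\pi(\psi)=\sum_{i,j}\al_{u^\pi_{ij}}(\psi)\oti e_{ij}.
\]
Clearly $\al_a\al_b=\al_{ab}$ on $M_*$, and
\begin{equation}\label{eq:mass}
\al_\pi(\psi)[1]=\psi(1)1.
\end{equation}

\begin{lem}\label{lem:predual}
The following statements hold:
\begin{enumerate}
\item
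$\al_\pi(\psi)=d(\pi)\,\psi\circ\Phi^\al_\pi$,
and $\al_\pi(x\psi y)=\al_\pi(x)\al_\pi(\psi)\al_\pi(y)$
for $x,y\in M$;
\item
If $v$ is an $\al$-cocycle and $\ga=\Ad v\circ\al$,
then $\ga_\pi(\psi)=v_\pi\al_\pi(\psi)v_\pi^*$;
\item
Let $\meS\subset M_*$ be a subspace invariant under all $\al_a$.
If $y\in M$ commutes with $\meS$, then so does $\al_{\chi_\pi}(y)$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $u_{ij}=u^\pi_{ij}$.

(1)
Both functionals send $\sum_{i,j}x_{ij}\oti e_{ij}$
to $\sum_{i,j}\psi(\al_{u_{ij}^*}(x_{ij}))$.
The second formula is the bimodule property of $\Phi^\al_\pi$.

(2)
The cocycle identity gives $v_\opi^*\zeta_\pi=\al_\opi(v_\pi)\zeta_\pi$.
Hence $\Phi^\ga_\pi=\Phi^\al_\pi\circ\Ad v_\pi^*$.

(3)
By (1), the product rule in \eqref{eq:rules} remains true
when one factor is a functional.
Together with $\sum_j u_{kj}u_{ij}^*=\delta_{ki}$
and $\sum_i u_{ik}u_{ij}^*=\delta_{kj}$, it gives
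\[
\sum_{i,j}\al_{u_{ij}}\big(y\,\al_{u_{ij}^*}(\psi)\big)
=\al_{\chi_\pi}(y)\psi,\qquad
\sum_{i,j}\al_{u_{ij}}\big(\al_{u_{ij}^*}(\psi)\,y\big)
=\psi\,\al_{\chi_\pi}(y).
\]
For $\psi\in\meS$, the two left hand sides agree.
\end{proof}

\subsection{Ultraproducts}\label{sec:ultra}

We recall some standard facts; see \cite[Chapter 5]{Oc} and \cite{AH}.
Let $M$ be a factor and $\om$ a free ultrafilter on $\N$.
The von Neumann algebra $M^\om$ consists of the bounded sequences
which multiply the sequences tending to $0$ strongly* along $\om$
into themselves on both sides, modulo the latter sequences.
Its formation commutes with matrix amplification,
and its unitaries lift to sequences of unitaries.
The weak limit $\tau^\om\colon M^\om\to M$
is a faithful normal conditional expectation,
and we identify $\psi\in M_*$ with $\psi\circ\tau^\om$.
For $x=(x_n)\in M^\om$ and $\psi,\psi'\in M_*$, one has
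\begin{equation}\label{eq:AH}
\|x\psi-\psi'x\|=\lim_{n\to\om}\|x_n\psi-\psi'x_n\|
\end{equation}
by \cite[Lemma 4.36]{AH}; see \cite[Lemma 2.1]{To} for this form.

A bounded sequence with $\lim_\om\|x_n\psi-\psi x_n\|=0$ for all $\psi\in M_*$
is called \emph{centralizing}.
Such sequences define the subalgebra $M_\om\subset M'\cap M^\om$,
on which $\tau^\om$ is a faithful normal tracial state.
By \eqref{eq:AH}, the finite algebra $M_\om\oti B(H)$
is exactly the commutant of $M_*\oti1$ in $M^\om\oti B(H)$.

An action $\al$ extends termwise to an action on $M^\om$,
because each $\al_\pi(M)$ is the range of a faithful normal expectation
\cite[Section 3]{MT1}.
We keep the symbol $\al$ for the extension.
It commutes with $\tau^\om$,
so the two meanings of $\al_\pi(\psi)$ agree for $\psi\in M_*$.

Finally, let $u_n$ be unitaries with $\lim_\om u_n\psi u_n^*=\psi'$ in norm,
where $\psi$ and $\psi'$ are faithful and positive.
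It is immediate from the definition that $(u_n)$ belongs to $M^\om$.
Hence an approximately inner action $\al$ has unitaries
$U^\al_\pi\in M^\om\oti B(H_\pi)$ with
\begin{equation}\label{eq:U}
U^\al_\pi(\psi\oti1)=\al_\pi(\psi)U^\al_\pi
\quad\mbox{for all }\psi\in M_*.
\end{equation}

\section{Approximation by perturbations}\label{sec:approx}

In this section, $\al$ and $\be$ are approximately inner actions
on a McDuff factor $M$.
Our goal is the following.

\begin{thm}\label{thm:approx}
There are unitaries $v^n\in M\oti\lhG$ such that,
for all $\pi,\si\in\IG$ and $\psi\in M_*$,
\[
\|v^n_\pi\al_\pi(\psi)v^{n*}_\pi-\be_\pi(\psi)\|\to0,
\qquad
v^n_\pi\al_\pi(v^n_\si)v^{n*}_{\pi\oti\si}\to1\mbox{ strongly}.
\]
\end{thm}

Identify $\cO_\pi$ with $H_\pi\oti H_\opi$ by
$d(\pi)^{1/2}u^\pi_{ij}\leftrightarrow\xi_j\oti\overline{\xi}_i$.
For $x$ in $M^\om$ or in $M_*$, define block diagonal matrices on $\cO$ by
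\[
\rho(x)=\bigoplus_{\pi\in\IG}\al_\pi(\be_\opi(x)),\qquad
\rho_0(x)=\bigoplus_{\pi\in\IG}\al_\pi(x\oti1_\opi).
\]
All matrices below have finitely many non-zero entries
in each row and column, so their products are algebraic.

\begin{lem}\label{lem:rho}
One has
\[
W_\si\al_\si(\rho(x))=\rho(\be_\si(x))W_\si,\qquad
W_\si\al_\si(\rho_0(x))=\rho_0(x)W_\si .
\]
\end{lem}
\begin{proof}
By definition,
$\rho(x)u_{kl}=\sum_{i,j}\al_{u_{jl}}\be_{u_{ik}^*}(x)\oti u_{ij}$.
In other words,
$\rho(x)b=\al_{b_{(3)}}\be_{S(b_{(1)})}(x)\oti b_{(2)}$ for $b\in\cO$.
Since $S^2=\id$, we have $S(a_{(2)})a_{(1)}=\epsilon(a)$, and therefore
\begin{align*}
\rho(\be_{a_{(1)}}(x))L(a_{(2)})\,b
&=\al_{a_{(4)}b_{(3)}}\be_{S(b_{(1)})S(a_{(2)})a_{(1)}}(x)\oti a_{(3)}b_{(2)}\\
&=\al_{a_{(2)}b_{(3)}}\be_{S(b_{(1)})}(x)\oti a_{(1)}b_{(2)}\\
&=L(a_{(1)})\al_{a_{(2)}}(\rho(x))\,b .
\end{align*}
For $a=u^\si_{ij}$, this is the $(i,j)$ entry of the first identity.
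The second one is the same computation with the trivial action
in place of $\be$.
\end{proof}

Thus $W$ intertwines $\al$ and $\be$ exactly,
but on an infinite amplification of $M$.
The next lemma picks out a corner of size one.
For a group, this corner is $\bigoplus_{g\in K}\al_g(e)$,
where $e$ has trace $1/|K|$.

\begin{lem}\label{lem:X}
For a finite non-empty $K\subset\IG$,
there are a projection $e\in M_\om$
and a column $X\in M^\om\oti B(\C,\cO_K)$ such that, for all $\psi\in M_*$,
\begin{enumerate}
\item $X^*X=1$ and $XX^*=P_K\rho_0(e)$;
\item $X\psi=\rho(\psi)X$ and $\psi X^*=X^*\rho(\psi)$;
\item $(X\psi X^*)[1]=\psi(1)|K|^{-1}P_K$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $k=|K|$.
By \eqref{eq:U} and Lemma \ref{lem:predual} (1), the unitary
$Y=\bigoplus_{\pi\in K}\al_\pi(U^\be_\opi)U^\al_\pi$
of $M^\om\oti B(\cO_K)$ satisfies
$Y(\psi\oti1)Y^*=P_K\rho(\psi)$.
For $x\in M_\om$, the element $x\oti1$ commutes with $\be_\opi(\psi)$,
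so $\rho_0(x)$ commutes with $\rho(\psi)$.
Hence $x\mapsto Y^*\rho_0(x)Y$ is a unital $*$-homomorphism
from $M_\om$ to $M_\om\oti B(\cO_K)$.

As $M$ is McDuff, $M_\om$ contains a unital copy of $M_k(\C)$.
Let $e$ be a minimal projection of this copy.
Then $Y^*\rho_0(e)Y$ has center-valued trace $1/k$,
and so has a rank one projection of $B(\cO_K)$.
So there is $X_0\in M_\om\oti B(\C,\cO_K)$
with $X_0^*X_0=1$ and $X_0X_0^*=Y^*\rho_0(e)Y$.
Now $X=YX_0$ satisfies (1) and (2).
Consequently
\[
X\psi X^*=\bigoplus_{\pi\in K}\al_\pi\big(\be_\opi(\psi)(e\oti1)\big).
\]
Since $\tau^\om(e)=1/k$, two applications of \eqref{eq:mass} give (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Fix $K$, take $e$ and $X$ as above, and put
\[
V_\si=X^*W_\si\al_\si(X),\qquad D_\si=(1-P_K)W_\si\al_\si(X)
\quad\mbox{for }\si\in\IG.
\]

\noindent\textbf{Step 1.} We replace $V_\si$ by a unitary.

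By Lemmas \ref{lem:rho} and \ref{lem:X} (2),
$V_\si\al_\si(\psi)=\be_\si(\psi)V_\si$ for $\psi\in M_*$.
So $U^{\be*}_\si V_\si U^\al_\si$ belongs to the finite algebra
$M_\om\oti B(H_\si)$, where it has a unitary polar decomposition.
This gives a unitary $v_\si\in M^\om\oti B(H_\si)$ with
\begin{equation}\label{eq:v}
V_\si=v_\si|V_\si|,\qquad
v_\si\al_\si(\psi)v_\si^*=\be_\si(\psi)\quad\mbox{for all }\psi\in M_*.
\end{equation}

\noindent\textbf{Step 2.}
We show that $E_\si=W_\si\al_\si(X)-Xv_\si$ satisfies
\begin{equation}\label{eq:E}
\|E_\si\|_{\al_\si(\psi)}^2\leq2\psi(1)\partial_\si(K)
\quad\mbox{for all positive }\psi\in M_*.
\end{equation}

Since $\rho_0(e)X=X$, Lemma \ref{lem:rho} gives
$\rho_0(e)W_\si\al_\si(X)=W_\si\al_\si(X)$.
Hence $W_\si\al_\si(X)=XV_\si+D_\si$, where $X^*D_\si=0$.
It follows that $D_\si^*D_\si=1-|V_\si|^2$ and
\[
E_\si^*E_\si=(1-|V_\si|)^2+D_\si^*D_\si\leq2D_\si^*D_\si .
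\]
The matrix $b=W_\si^*(1-P_K)W_\si$ has scalar entries.
By \eqref{eq:mass}, Lemma \ref{lem:X} (3) and Lemma \ref{lem:folner} (1),
\[
\al_\si(\psi)(D_\si^*D_\si)=\al_\si(X\psi X^*)(b)
=\frac{\psi(1)}{|K|}\Tr\big((P_K\oti1)b\big)=\psi(1)\partial_\si(K).
\]

\noindent\textbf{Step 3.} We check the cocycle identity approximately.

Extend $v$ and $E$ to reducible representations by direct sums.
Expanding both sides of
$W_{\pi\oti\si}\al_{\pi\oti\si}(X)=W_\pi\al_\pi(W_\si\al_\si(X))$, we get
\[
X\big(v_{\pi\oti\si}-v_\pi\al_\pi(v_\si)\big)
=E_\pi\al_\pi(v_\si)+W_\pi\al_\pi(E_\si)-E_{\pi\oti\si}.
\]
By \eqref{eq:v} and Lemma \ref{lem:predual} (1),
the squared norms of the three terms on the right,
with respect to $\al_{\pi\oti\si}(\phi)$, are
\[
\|E_\pi\|^2_{\al_\pi(\phi')},\qquad
d(\pi)\|E_\si\|^2_{\al_\si(\phi)},\qquad
\sum_\mu N_{\pi\si}^\mu\|E_\mu\|^2_{\al_\mu(\phi)},
\]
where $\phi'=\be_\si(\phi)(\,\cdot\oti1)$ is a positive element of $M_*$.
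By \eqref{eq:E}, they tend to $0$ when $K$ runs through
the sequence in \eqref{eq:folner}.
As $X$ is an isometry, so does
\[
\|v_{\pi\oti\si}-v_\pi\al_\pi(v_\si)\|_{\al_{\pi\oti\si}(\phi)}
=\|1-v_\pi\al_\pi(v_\si)v_{\pi\oti\si}^*\|_{\be_{\pi\oti\si}(\phi)}.
\]
The functional $\be_{\pi\oti\si}(\phi)$ is faithful and independent of $K$.
For each $K_n$, lift the $v_\si$ to sequences of unitaries.
By \eqref{eq:AH} and \eqref{eq:v},
a suitable term of these sequences serves as $v^n$.
\end{proof}

\section{Vanishing of 1-cohomology}\label{sec:coho}

In this section, $\al$ is a centrally free action on a factor $M$.

\begin{thm}\label{thm:coho}
Let $v\in M^\om\oti\lhG$ be an $\al$-cocycle such that
$v_\pi$ commutes with $\al_\pi(\psi)$ for all $\pi\in\IG$ and $\psi\in M_*$.
Then $v\al(w)=w\oti1$ for some unitary $w\in M_\om$.
\end{thm}

\subsection{Averaging}

Let $\meT\subset M^\om$ be a countable self-adjoint set.
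The first lemma is the usual reindexation argument \cite[Lemma 8.2]{MT1},
which we include for completeness.

\begin{lem}\label{lem:free}
Let $\pi\in\IG\setminus\{\btr\}$ and $a\in M^\om\oti B(H_\pi)$.
If $\al_\pi(x)a=a(x\oti1)$ for all $x\in\meT'\cap M_\om$, then $a=0$.
\end{lem}
\begin{proof}
We may assume that $\meT$ contains the entries of $a=(a_n)$.
For $x=(x_k)\in M_\om$, put $b(x)=\al_\pi(x)-x\oti1$
and $g(x)=(\tau^\om\oti\id)(b(x)^*b(x))$.
Fix $n$ and let $k\to\om$.
Then $x_k$ asymptotically commutes with each element of $M$ and of $M_*$,
and $a_n^*b(x_k)^*b(x_k)a_n\to a_n^*g(x)a_n$ weakly.
So we can choose $k(n)$ such that $x'=(x_{k(n)})_n$
belongs to $\meT'\cap M_\om$ and
\[
\|b(x')a\|_{\phi\oti1}^2=(\phi\oti1)(a^*g(x)a).
\]
By assumption $b(x')a=0$, hence $g(x)a=0$.

Let $e\in M\oti B(H_\pi)$ be the infimum of the kernel projections
of all $g(x)$.
Then $ea=a$.
Also $b(x)e=0$ for all $x\in M_\om$, as $\tau^\om$ is faithful.
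Central freeness gives $e=0$.
\end{proof}

\begin{lem}\label{lem:average}
There is a sequence of finite families $\{x_i\}_i$
of self-adjoint elements of $\meT'\cap M_\om$ with $\sum_i x_i^2=1$,
along which the contractions $\sum_i(x_i\oti1)\al_\pi(x_i)$
tend to $0$ strongly for each $\pi\in\IG\setminus\{\btr\}$.
\end{lem}
\begin{proof}
Let $\si$ be a finite direct sum of non-trivial irreducible representations,
and let $\delta>0$.
The unitary group of $\meT'\cap M_\om$ acts on $M^\om\oti B(H_\si)$
by $u\cdot a=(u\oti1)a\al_\si(u^*)$.
This action is isometric for $\|\cdot\|_{\al_\si(\phi)}$,
since $\al_\si(u)$ commutes with $\al_\si(\phi)$.
The element of least norm in the weakly closed convex hull
of the orbit of $1$ is therefore fixed.
It is $0$, by Lemma \ref{lem:free} applied to the blocks of its adjoint.

So some convex combination $\sum_k t_k(u_k\cdot1)$ has norm less than $\delta$.
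The same is then true of $c=\sum_{j,k}t_jt_k\,((u_j^*u_k)\cdot1)$.
Let $\{x_i\}_i$ consist of the real and imaginary parts
of the elements $(t_jt_k)^{1/2}u_j^*u_k$.
Then $\sum_i x_i^2=1$.
Since exchanging $j$ and $k$ replaces $u_j^*u_k$ by its adjoint,
$c=\sum_i(x_i\oti1)\al_\si(x_i)$.
Now let $\si$ grow and $\delta\to0$.
\end{proof}

\subsection{Construction of invariant elements}

\begin{proof}[Proof of Theorem \ref{thm:coho}]
Put $\cM=M^\om\oti M_2(\C)$ and $\cN=M_\om\oti M_2(\C)$.
Let $\tau$ be the product of $\phi$ with the normalized trace of $M_2(\C)$.
It is a faithful normal state on $\cM$ whose centralizer contains $\cN$;
in particular it is a trace on $\cN$.
Let $\tilde v=\mathrm{diag}(1,v)$,
and consider the action $\ga=\Ad\tilde v\circ\al$ on $\cM$.

By Lemma \ref{lem:predual} (2) and the assumption on $v$,
the subspace $M_*\oti1$ of $\cM_*$ is invariant under all $\ga_a$.
Its commutant is $\cN$.
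So Lemma \ref{lem:predual} (3) yields
\begin{equation}\label{eq:N}
\ga_{f_K}(\cN)\subset\cN\quad\mbox{for all }K.
\end{equation}

\noindent\textbf{Step 1.}
We reduce the theorem to finding one invariant element.

The von Neumann algebra $\cQ=\{x\in\cN\mid\ga(x)=x\oti1\}$
contains $e_{11}$ and $e_{22}$.
Take a maximal partial isometry of the form $w\oti e_{21}$ in $\cQ$.
Its invariance means $v\al(w)=w\oti1$.
Put $p=(1-w^*w)\oti e_{11}$ and $q=(1-ww^*)\oti e_{22}$.
These projections lie in $\cQ$, and $q\cQ p=0$ by maximality.
As $\cN$ is finite, there is $z\in\cN$ with $z^*z=p$ and $zz^*=q$.

Suppose that $r=p+q$ is not zero.
We will find a non-zero self-adjoint element of $\cQ$
in $p\cN q+q\cN p$.
This contradicts $q\cQ p=0$, and proves that $w$ is unitary.

\noindent\textbf{Step 2.}
We establish orthogonality relations.

Let $\meT$ consist of the entries of $z$ and $v$ and their adjoints.
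Take families $\{x_i\}_i$ as in Lemma \ref{lem:average},
and put $y=z+z^*$ and $y_i=x_iy$.
The $y_i$ are self-adjoint elements of $p\cN q+q\cN p$
with $\sum_i y_i^2=r$, and
\[
\sum_i(y_i\oti1)\ga_\pi(y_i)
=(y\oti1)\tilde v_\pi\Big(\sum_i(x_i\oti1)\al_\pi(x_i)\Big)
\al_\pi(y)\tilde v_\pi^* .
\]
Reading off the entries, we see that
$\sum_i y_i\ga_c(y_i)\to h(c)r$ for each $c\in\cO$.
Here and in Step 3, limits are taken along the sequence of families,
and limits of operators are bounded and strong.

Let $a,b\in\cO$ and $a'=S(a)^*$, so that $S(a')=a^*$.
By \eqref{eq:rules},
\[
\ga_a(y_i)^*\ga_b(y_i)=\ga_{a'}(y_i)\ga_b(y_i)
=\ga_{a'_{(1)}}\big(y_i\,\ga_{S(a'_{(2)})b}(y_i)\big).
\]
Since $\ga_c(r)=\epsilon(c)r$, we conclude that
\begin{equation}\label{eq:orth}
\sum_i\ga_a(y_i)^*\ga_b(y_i)\to h(a^*b)\,r .
\end{equation}

\noindent\textbf{Step 3.}
We construct almost invariant contractions which are not small.

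For $x\in\cN$, put $R_\si(x)=\|\ga_\si(x)-x\oti1\|_{\tau\oti1}^2$.
Let $F\subset\IG$ be finite and $n\geq1$.
By \eqref{eq:folner}, choose $K$ with $n\sum_{\si\in F}\partial_\si(K)<1/8$.
Put
\[
T_i=\ga_{f_K}(y_i),\qquad B=\sum_i T_i^2 .
\]
By \eqref{eq:N} and the invariance of $p$ and $q$,
each $T_i$ is a self-adjoint element of $p\cN q+q\cN p$.
The entries of $\ga_\si(T_i)-T_i\oti1$
are the elements $\ga_a(y_i)$ with $a=u^\si_{kl}f_K-\delta_{kl}f_K$.
So \eqref{eq:orth} and Lemma \ref{lem:folner} (2) give
\begin{equation}\label{eq:T}
B\to r,\qquad \sum_i R_\si(T_i)\to2\tau(r)\partial_\si(K).
\end{equation}

Let $\varepsilon_i=\pm1$ be independent uniform random signs, and put
\[
T=\sum_i\varepsilon_iT_i,\qquad s=\sin(T/2).
\]
As the sine is odd, $s$ is a self-adjoint contraction in $p\cN q+q\cN p$.
We have $\bE\,\tau(T^2)=\tau(B)$.
The Cauchy--Schwarz inequality gives
$|\tau(T_iT_jT_iT_j)|\leq\tau(T_i^2T_j^2)$, hence
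\[
\bE\,\tau(T^4)=\sum_i\tau(T_i^4)
+\sum_{i\neq j}\big(2\tau(T_i^2T_j^2)+\tau(T_iT_jT_iT_j)\big)
\leq3\tau(B^2).
\]
From $\sin^2t\geq t^2-t^4/3$ we obtain
\begin{equation}\label{eq:lower}
\bE\,\tau(s^2)\geq\frac{\tau(B)}4-\frac{\tau(B^2)}{16}
\to\frac3{16}\tau(r).
\end{equation}

Next, for real $t$,
\[
\ga_\si(e^{\sqrt{-1}tT})-e^{\sqrt{-1}tT}
=\sqrt{-1}\int_0^t\ga_\si(e^{\sqrt{-1}t'T})\,
(\ga_\si(T)-T)\,e^{\sqrt{-1}(t-t')T}\,dt'.
\]
The norm $\|\cdot\|_{\tau\oti1}$ is unchanged
under left multiplication by any unitary,
and under right multiplication by a unitary of $\cN$.
Taking $t=\pm1/2$, we get $R_\si(s)\leq R_\si(T)/4$.
By \eqref{eq:T},
\begin{equation}\label{eq:upper}
\bE\,R_\si(s)\leq\frac14\sum_i R_\si(T_i)\to\frac12\tau(r)\partial_\si(K).
\end{equation}

By \eqref{eq:lower}, \eqref{eq:upper} and the choice of $K$,
there is a family $\{x_i\}_i$ for which
$\tau(s^2)-n\sum_{\si\in F}R_\si(s)$ has expectation greater than $\tau(r)/8$.
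Since $\tau(s^2)\leq1$, some choice of signs gives
\begin{equation}\label{eq:s}
\tau(s^2)>\tau(r)/8,\qquad \sum_{\si\in F}R_\si(s)<1/n .
\end{equation}

\noindent\textbf{Step 4.}
We pass to a diagonal sequence.

Let $F_n$ increase to $\IG$, and let $s^n$ satisfy \eqref{eq:s}
for $F_n$ and $n$.
Represent $s^n$ by self-adjoint contractions $(s^n_k)_k$.
Fix representing sequences of $p$, $q$ and each $v_\si$,
and a dense sequence $(\psi_j)$ in $M_*$.
There are decreasing sets $\Omega_n\in\om$ with empty intersection
such that, for $k\in\Omega_n$, the $k$-th terms satisfy \eqref{eq:s} and
\[
\|s^n_k-p_ks^n_kq_k-q_ks^n_kp_k\|_\tau<1/n,\qquad
\|[s^n_k,\psi_j\oti1]\|<1/n\quad(j\leq n).
\]
Put $s_k=s^n_k$ for $k\in\Omega_n\setminus\Omega_{n+1}$,
and $s_k=0$ for $k\notin\Omega_1$.
The entries of $(s_k)$ are centralizing,
so it defines a self-adjoint element $s\in\cN$.
We have $s=psq+qsp$, $\tau(s^2)\geq\tau(r)/8$
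and $R_\si(s)=0$ for all $\si$.
This is the element required in Step 1.
\end{proof}

\section{Classification}\label{sec:class}

\subsection{A Polish group action}

Let $M$ be a factor.
Let $\meX$ be the set of pairs $(\ga,c)$,
where $c$ is a unitary in $M\oti\lhG\oti\lhG$
and $\ga=(\ga_\pi)_{\pi\in\IG}$ is a family of maps
$\ga_\pi\in\Mor(M,M\oti B(H_\pi))$,
each equipped with a left inverse $\Phi_\pi$.
No relation between $\ga$ and $c$ is required.
We write $\ga_\pi(\psi)=d(\pi)\psi\circ\Phi_\pi$ as before.
An action $\al$, with the left inverses $\Phi^\al_\pi$,
gives the point $\ual=(\al,1)$.

Give $\meX$ the topology of norm convergence of each $\ga_\pi(\psi)$
and strong convergence of $c$.
It is separable and metrizable, because $M_*$ is separable,
$\|\ga_\pi(\psi)\|\leq d(\pi)\|\psi\|$,
and $\ga_\pi(x)$ is determined by $\ga_\pi(x)\ga_\pi(\phi)=\ga_\pi(x\phi)$.

Let $\meG=U(M\oti\lhG)\rtimes\oInt(M)$,
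with the strong topology on the unitary group
and the $u$-topology on $\oInt(M)$.
This is a Polish group.
It acts on $\meX$ by
\begin{align*}
v\cdot(\ga,c)&=\big(\Ad v\circ\ga,\
(v\oti1)(\ga\oti\id)(v)\,c\,(\id\oti\Delta)(v^*)\big),\\
\theta\cdot(\ga,c)&=\big((\theta\oti\id)\circ\ga\circ\theta^{-1},\
(\theta\oti\id\oti\id)(c)\big),
\end{align*}
the new left inverses being $\Phi_\pi\circ\Ad v_\pi^*$
and $\theta\circ\Phi_\pi\circ(\theta^{-1}\oti\id)$.

\begin{lem}\label{lem:cont}
The action of $\meG$ on $\meX$ is jointly continuous.
\end{lem}
\begin{proof}
Only the term $(\ga\oti\id)(v)$ needs an argument.
Suppose $\ga^n_\pi(\psi)\to\ga_\pi(\psi)$ for all $\psi$,
and let $x_n\to x$ be bounded and strongly convergent.
Then
\[
\ga^n_\pi(x_n)\ga^n_\pi(\phi)=\ga^n_\pi(x_n\phi)
\to\ga_\pi(x\phi)=\ga_\pi(x)\ga_\pi(\phi)
\]
in norm.
Hence $\|(\ga^n_\pi(x_n)-\ga_\pi(x))\ga_\pi(\phi)\|\to0$.
As $\ga_\pi(\phi)$ is faithful, $\ga^n_\pi(x_n)\to\ga_\pi(x)$ strongly.
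\end{proof}

\begin{lem}\label{lem:open}
If $\al$ is a centrally free action,
then $g\mapsto g\cdot\ual$ is an open map
from $\meG$ onto the orbit $\meG\cdot\ual$.
\end{lem}
\begin{proof}
For a unitary $w\in M$, put
$\kappa(w)=\big(\al(w)(w^*\oti1)\big)\Ad w\in\meG$.
It fixes $\ual$, since the automorphism $\Ad w$
and the $\al$-cocycle $(w\oti1)\al(w^*)$ move $\ual$ to the same point.

By homogeneity, it is enough to show that
$\meV\cdot\ual$ is a neighborhood of $\ual$ in the orbit
whenever $\meV$ is a neighborhood of $1$ in $\meG$.
Suppose not.
Then there are $g_n\in\meG$ with
$g_n\cdot\ual\to\ual$ and $g_n\cdot\ual\notin\meV\cdot\ual$.
As $\Int(M)$ is dense in $\oInt(M)$,
we may multiply $g_n$ on the right by a suitable $\kappa(w)$
and assume that $g_n=\theta_nv_n$, where $\theta_n\to\id$
and $v_n\in U(M\oti\lhG)$.

By Lemma \ref{lem:cont},
$v_n\cdot\ual=\theta_n^{-1}g_n\cdot\ual\to\ual$.
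By \S\ref{sec:ultra}, this implies that $v=(v_n)$
is an $\al$-cocycle in $M^\om\oti\lhG$
whose components $v_\pi$ commute with all $\al_\pi(\psi)$.
Theorem \ref{thm:coho} gives a centralizing sequence of unitaries $w_n$
with $v_n\al(w_n)(w_n^*\oti1)\to1$ along $\om$.
Since $\Ad w_n\to\id$ along $\om$ as well, $g_n\kappa(w_n)\to1$ along $\om$.
Thus $g_n\cdot\ual=g_n\kappa(w_n)\cdot\ual\in\meV\cdot\ual$ for some $n$,
a contradiction.
\end{proof}

\subsection{The category argument}

We use two facts from general topology.
A separable metrizable space which is the image of a Polish space
under a continuous open map is Polish
(Sierpi\'nski, see \cite[Theorem 8.19]{Ke}).
A Polish subspace of a metrizable space is a $G_\delta$ set
\cite[Theorem 3.11]{Ke}.

\begin{proof}[Proof of Theorem \ref{thm:mcduff}]
Theorem \ref{thm:approx} says that $\ube$ is in the closure of $\meG\cdot\ual$.
By symmetry and Lemma \ref{lem:cont},
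the two orbits have the same closure in $\meX$.
So they have the same closure $C$ in a metric completion of $\meX$.
By Lemma \ref{lem:open}, both orbits are Polish,
hence dense $G_\delta$ subsets of the complete space $C$.
They meet by the Baire category theorem.

Therefore $\ube=\theta v\cdot\ual$
for some $\theta\in\oInt(M)$ and $v\in U(M\oti\lhG)$.
The second coordinate of this equality says that $v$ is an $\al$-cocycle,
and the first is \eqref{eq:cc}.
\end{proof}

\section{Appendix}\label{sec:appendix}

The two lemmas below are versions of well-known arguments
for automorphisms \cite{Co75}.
For the first one, compare also \cite{MT1}.

\begin{lem}\label{lem:model}
Let $\ga$ be a free action of $\bhG$ on $\meR_0$ and $M$ a factor.
Then $\be=\id_M\oti\ga$ is approximately inner and centrally free.
\end{lem}
\begin{proof}
Let $\tau$ be the tracial state of $\meR_0$,
and $(A_n)$ an increasing sequence of matrix subfactors generating $\meR_0$.
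Fix $\pi\in\IG$.

The functional $\ga_\pi(\tau)$ commutes with $\ga_\pi(\meR_0)$.
Its density is therefore a scalar by \eqref{eq:irr},
and $\ga_\pi(\tau)=\tau\oti1$ by \eqref{eq:mass}.
Take unitaries $U_n\in\meR_0\oti B(H_\pi)$
with $U_n(x\oti1)U_n^*=\ga_\pi(x)$ for $x\in A_n$.
Then $U_n(x\tau\oti1)U_n^*=\ga_\pi(x\tau)$ for $x\in A_n$.
The functionals $\psi\oti x\tau$, with $\psi\in M_*$ and $x\in\bigcup_nA_n$,
are total in $(M\oti\meR_0)_*$.
So the unitaries $1\oti U_n$ satisfy Definition \ref{defn:app} (3) for $\be$.

Now let $\pi\neq\btr$.
Suppose that $c\in\meR_0\oti B(H_\pi)$ satisfies
$\ga_\pi(x)c=c(x\oti1)$ for all $x\in A_n'\cap\meR_0$.
If $\{f_{ij}\}$ are matrix units of $A_n$,
then $\sum_i\ga_\pi(f_{ij})c(f_{ki}\oti1)$ satisfies the same relation
for all $x\in\meR_0$, and it vanishes by freeness.
Thus $\ga_\pi(f_{jj})c(f_{kk}\oti1)=0$ for all $j,k$, and $c=0$.
In particular, the element of least trace norm $\|\cdot\|_2$
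in the weakly closed convex hull of
$\{\ga_\pi(u)(u^*\oti1)\mid u\in U(A_n'\cap\meR_0)\}$ is $0$.
Hence there are unitaries $u_n\in A_n'\cap\meR_0$
with $\|\ga_\pi(u_n)-u_n\oti1\|_2\geq1/2$.
So $(1\oti u_n)$ is an element of $(M\oti\meR_0)_\om$
which is not fixed by $\be_\pi$.

The elements $a\in M\oti\meR_0\oti B(H_\pi)$
with $(\be_\pi(x)-x\oti1)a=0$ for all $x\in(M\oti\meR_0)_\om$
form a weakly closed right ideal,
which is stable under left multiplication by $\be_\pi(M\oti\meR_0)$.
Its generating projection thus commutes with $M\oti\ga_\pi(\meR_0)$,
and is $0$ or $1$ by \eqref{eq:irr}.
We have just seen that it is not $1$.
\end{proof}

\begin{lem}\label{lem:auto}
If $\bG$ is non-trivial and a factor $M$ has
an approximately inner and centrally free action $\al$ of $\bhG$,
then $M$ is McDuff.
\end{lem}
\begin{proof}
A factor $M$ is McDuff if and only if $M_\om$ is non-commutative
\cite[Theorem 2.2.1]{Co75}.
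Suppose that $M_\om$ is commutative.
Take $\pi\neq\btr$ and unitaries $U_m$ as in Definition \ref{defn:app} (3).
By the proof of Lemma \ref{lem:cont},
$U_m(y\oti1)U_m^*\to\al_\pi(y)$ strongly for $y\in M$.

Let $x=(x_n)\in M_\om$.
Choose $m(n)$ tending to infinity along $\om$ so slowly that
$U=(U_{m(n)})_n$ commutes with $x\oti1$.
Choose $m'(n)$ tending to infinity so quickly that
$U'=(U_{m'(n)})_n$ satisfies $U'(x\oti1)U'^*=\al_\pi(x)$.
Both $U$ and $U'$ satisfy \eqref{eq:U}.
So $U^*U'$ lies in $M_\om\oti B(H_\pi)$ and commutes with $x\oti1$.
Hence $\al_\pi(x)=x\oti1$ for all $x\in M_\om$,
contrary to central freeness.
\end{proof}

\end{document}
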